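\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Linear Recurrences, Binary Operations, and the Depth of Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We study the number of parallel steps needed to evaluate a
  first-order linear recurrence of length $n$. A construction of Brent
  from 1970 takes $\log_2 n+O(\sqrt{\log n})$ steps. We show that
  $\log_2 n+\Omega(\sqrt{\log n})$ steps are necessary, so the
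  second-order term of this construction has the right order of
  magnitude. The lower bound does not restrict cancellation or the
  size of the circuit. It holds
  \begin{enumerate}
  \item for circuits with gates $+,-,\times,\div$ over every field, and
  \item for real circuits whose gates are arbitrary smooth functions
    of two arguments.
  \end{enumerate}
  We also show that $\log_2 n+O(\log\log n)$ steps suffice to evaluate
  the recurrence with an arbitrarily small error. We close with some
  remarks on binary adders.
\end{abstract}

\section{Introduction}

The \emph{first-order linear recurrence} $y_n=a_n$,
$y_i=a_i+x_iy_{i+1}$ has the final term
\[
  H_n=a_1+x_1\bigl(a_2+x_2(a_3+\cdots+x_{n-1}a_n)\bigr)
     =\sum_{i=1}^n a_iX_i,
  \qquad X_i=x_1\cdots x_{i-1}.
\]
The least number of parallel steps needed to compute $H_n$ is the
least depth of a circuit for it with gates of fan-in two. The
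recurrence describes Horner's rule, bidiagonal linear systems, the
carries of an adder, and linear recurrent networks~\cite{MC17}. All
logarithms below have base~$2$. As $H_n$ depends on $2n-1$ variables,
the depth is at least $\log(2n-1)$. How close one can get to this
bound is an old question:
\begin{itemize}
\item In 1970 Brent~\cite{Br70} obtained depth
  $\log n+O(\sqrt{\log n})$ for the carries of an adder, by a method
  that computes $H_n$ over any field. Recursive doubling~\cite{KS73}
  takes about $2\log n$ steps.
\item In 1973 Maruyama~\cite{Ma73} and Munro and Paterson~\cite{MP73}
  evaluated polynomials, the case $x_1=\cdots=x_{n-1}$, in
  $\log n+\sqrt{2\log n}+O(1)$ steps.
\item In 1977 Hyafil and Kung~\cite{HK77} proved a trade-off between
  the depth and the number of operations for $H_n$.
\item In 1986 Kosaraju~\cite{Ko86} showed that a square-root term is
  needed in \emph{monotone} computations, where nothing cancels.
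  Further lower bounds in that model are due to Snir~\cite{Sn91} and
  to Coppersmith and Schieber~\cite{CS92}.
\end{itemize}
Monotone arguments rely on the fact that a monomial, once created,
survives to the output. For circuits with subtraction, the published
lower bounds that we know of have the form $\log n+O(1)$.

In this paper we show that the answer is
$\log n+\Theta(\sqrt{\log n})$. Section~\ref{sec:depth} contains the
lower bound, Theorem~\ref{thm:main}, which allows far more general
gates than the four arithmetic operations. In
Section~\ref{sec:approx} we show that approximate evaluation is
faster than exact evaluation. Section~\ref{sec:adders} compares our
result with what is known for Boolean adders. The proofs are
self-contained.

\section{The depth of linear recurrences}
\label{sec:depth}

Let $K$ be a field and write $[n]=\{1,\ldots,n\}$. Let $F$ be a field
containing $K(a_1,\ldots,a_n,x_1,\ldots,x_n)$, to which the $2n$
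partial derivatives extend as commuting derivations. Note that $F$ is
infinite. For $f\in F$ let $\nabla f\in F^{2n}$ be its gradient. We
abbreviate $\partial/\partial a_i$ to $\partial_i$.

A \emph{circuit} over $F$ is a directed acyclic graph whose nodes
carry values in $F$. We use the same letter for a node and its value.
Each source carries a variable or an element of $K$. Every other node
$t$ has two predecessors $u$ and $v$, and we only require that
\begin{equation}\label{eq:gate}
  \nabla t\in F\cdot\nabla u+F\cdot\nabla v .
\end{equation}
The circuit \emph{computes} the value of its sink, and its
\emph{depth} is the length of a longest path.

By the chain rule, an \emph{arithmetic circuit} over $K$, that is, one
with gates $+,-,\times,\div$, is a circuit over the field of rational
functions. Now suppose that a real circuit with arbitrary $C^\infty$
gates of two arguments computes $H_n$ on a nonempty open set.
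Replacing every value by its Taylor series at one point of this set
gives a circuit over the field of fractions of the ring of formal
power series. In particular, the definition includes methods that use
logarithms and exponentials, as in~\cite{He23}.

\begin{theorem}\label{thm:main}
  There is an absolute constant $n_0$ such that for all $n\ge n_0$ and
  all $K$ and $F$, every circuit over $F$ that computes $H_n$ has
  depth more than
  \[
    \log n+\tfrac1{11}\sqrt{\log n}.
  \]
\end{theorem}

Together with the classical upper bound, which we recall in
Proposition~\ref{prop:upper}, this determines the order of the second
term.

\subsection{Proof of Theorem~\ref{thm:main}}

A circuit of depth $\log n+q$ unfolds into a tree with $2^qn$ leaves.
We descend this tree, and after every $O(q)$ levels we discard a tenth
of the remaining leaves, while keeping most of the coefficients $X_i$
expressible in terms of what is left. This can happen only $O(q)$
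times, so the tree has height $O(q^2)$.

The tools have a history. Expanding derivatives along the paths of a
circuit is familiar from Baur and Strassen~\cite{BS83}.
Kalorkoti~\cite{Ka85} bounded formula size by counting independent
parameters, and Agrawal, Saha, Saptharishi and Saxena~\cite{ASSS12}
applied Jacobians to formulas in which each variable occurs a bounded
number of times.

We first bring the circuit into a convenient form.

\begin{lemma}\label{lem:normal}
  If $H_n$ has a circuit of depth $D$, then it has one that is a
  complete binary tree of height $D$, in which every node $u$ other
  than the root can be given elements $\gamma_u,\sigma_u,\tau_u\in F$
  with $\gamma_u\ne0$ such that the following holds. Whenever $u$ and
  $v$ are the two children of $t$, in either order,
  \begin{equation}\label{eq:local}
    \nabla t=\gamma_u\nabla u+\gamma_v\nabla v
    \qquad\text{and}\qquad
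    \frac{\nabla\gamma_u}{\gamma_u}=\sigma_u\nabla t+\tau_u\nabla u .
  \end{equation}
\end{lemma}

\begin{proof}
Unfold the circuit into a tree. Make the tree complete by repeatedly
giving a leaf with value $y$ two children with values $y$ and $0$. To
\emph{clear} a node is to replace all values in its subtree by $0$. We
treat the inner nodes $t$ from the root downwards.
\begin{enumerate}[label=(\alph*)]
\item If $\nabla t=0$, clear both children and put
  $\gamma_u=\gamma_v=1$.
\item If $\nabla t$ is nonzero and a multiple of the gradient of one
  child, say $\nabla t=\gamma_v\nabla v$, clear $u$ and put
  $\gamma_u=1$.
\item Otherwise, by~\eqref{eq:gate}, the vectors $\nabla u,\nabla v$
  are independent and $\nabla t=\gamma_u\nabla u+\gamma_v\nabla v$
  with $\gamma_u,\gamma_v\neq0$.
\end{enumerate}
This gives the first identity. Since partial derivatives commute,
differentiating it yields
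\[
  \nabla\gamma_u\wedge\nabla u+\nabla\gamma_v\wedge\nabla v=0 .
\]
We claim that $\nabla\gamma_u$ and $\nabla\gamma_v$ lie in the span of
$\nabla u$ and $\nabla v$. In case~(a) both vanish. In case~(b) we
have $\nabla\gamma_u=0$ and $\nabla\gamma_v\wedge\nabla v=0$ with
$\nabla v\ne0$. In case~(c) take the exterior product of the last
display with $\nabla v$, respectively $\nabla u$. As $\gamma_v\ne0$,
the span of $\nabla u$ and $\nabla v$ equals that of $\nabla t$ and
$\nabla u$, and the second identity follows.
\end{proof}

Fix such a tree together with the elements $\gamma_u,\sigma_u,\tau_u$.
Leaves have \emph{height} $0$ and the root has height $D$. A node is
\emph{below} $v$ if it lies in the subtree of $v$, which includes $v$
itself. A node \emph{contains} a variable if some leaf below it
carries this variable. The \emph{weight} $w(\mathcal S)$ of a set
$\mathcal S$ of nodes, none below another, is the number of leaves
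below its members.

From now on a \emph{derivation} is an $F$-linear combination of the
$2n$ partial derivatives. Every linear identity between gradients
remains true with a derivation $\delta$ in place of $\nabla$. We say
that $\delta$ \emph{kills} $f$ if $\delta f=0$. The elements killed by
$\delta$ form a field containing $K$. If $\delta$ only involves
variables that the node $z$ does not contain, then $\delta$ kills $z$
by~\eqref{eq:gate}. It also kills every $\partial_iz$, because partial
derivatives commute.

For $z$ below $v$, let $z=z_0,z_1,\ldots,z_k=v$ be the path from $z$
up to $v$, and put
$[v:z]=\gamma_{z_0}\cdots\gamma_{z_{k-1}}\neq0$. If $\cC$ is a set of
nodes below $v$, and every leaf below $v$ is below exactly one of
them, then~\eqref{eq:local} gives
\begin{equation}\label{eq:chain}
  \nabla v=\sum_{z\in\cC}[v:z]\,\nabla z .
\end{equation}
For $k\ge1$, summing the second identity of~\eqref{eq:local} along the
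path gives
\begin{equation}\label{eq:path}
  \frac{\nabla[v:z]}{[v:z]}
  =\tau_{z_0}\nabla z_0
   +\sum_{0<l<k}(\sigma_{z_{l-1}}+\tau_{z_l})\nabla z_l
   +\sigma_{z_{k-1}}\nabla z_k .
\end{equation}
Call a node $t$ a \emph{switch} if it has a child $u$, and $u$ has a
child $f$, such that $\sigma_f+\tau_u\ne0$. To see what this means,
consider arithmetic gates. For a child $u$ of a sum we may take
$\gamma_u=1$ and $\sigma_u=\tau_u=0$. For a child $u$ of a nonzero
product $t$ we may take $\gamma_u=t/u$, $\sigma_u=1/t$ and
$\tau_u=-1/u$. Switches are then the places where sums and products
alternate.

\medskip
Let $q\ge16$ be an integer, let $Q=2^q$, and assume that $2^D\le Qn$.
Then there are at most $Qn/2^h$ nodes of height $h$. An index
$i\in[n]$ is \emph{light} if at most $Q$ leaves carry $a_i$. A
\emph{cover} of height $h$ is a triple $(\cG,A,E)$ in which
\begin{itemize}
\item $\cG$ is a set of nodes of height $h$ and $A$ is a set of light
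  indices,
\item $E$ is a subfield of $F$ generated over $K$ by at most
  $Q^3n/2^h$ elements, and
\item for every $i\in A$, the monomial $X_i$ is an $E$-linear
  combination of the elements $\partial_iG$ with $G\in\cG$.
\end{itemize}
The coefficients in the last condition may depend on $i$. This freedom
is essential below. The weight of the cover is $w(\cG)$. Since
$X_i\neq0$, every $a_i$ with $i\in A$ is contained in a node of $\cG$,
and so
\begin{equation}\label{eq:trivial}
  w(\cG)\ge|A| .
\end{equation}

The main step provides two ways of making a cover lighter. The first
is useful when there are few switches, and the second when there are
many.

\begin{theorem}\label{thm:step}
  Let $(\cG,A,E)$ be a cover of height $h\ge15q$, and put
  \[
    h_1=h-5q,\qquad h_2=h-9q,\qquad h_3=h-15q .
  \]
  Among the switches below $\cG$ with height in $[h_2+2,h_1]$, let
  $\cT$ consist of those that are below no other one. Then the
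  following hold.
  \begin{enumerate}[label=(\roman*)]
  \item\label{it:few} There is a cover $(\cG',A',E')$ of height $h_2$
    with $|A'|\ge|A|-5n/Q$ and $w(\cG')=w(\cT)$.
  \item\label{it:many} There is a cover $(\cG',A',E')$ of height $h_3$
    with $|A'|\ge|A|-5n/Q$ and
    $w(\cG')\le w(\cG)-\frac18\bigl(w(\cT)-n/Q\bigr)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
Let $r=Q^3n/2^h$, so that $E$ has at most $r$ generators. Note that
\begin{equation}\label{eq:r}
  Qr\,2^{h_1}=n/Q .
\end{equation}

We begin with~\ref{it:few}. Let $\cV$ and $\cZ$ be the sets of nodes
below $\cG$ of heights $h_1$ and $h_2$, respectively. Let $\cG'$
consist of the nodes of $\cZ$ that are below $\cT$, so
$w(\cG')=w(\cT)$. For each $v\in\cV$, with ancestor $G\in\cG$, adjoin
$v$ and $[G:v]$ to $E$. The resulting field $E_1$ has at most
$r_1=3Qn/2^{h_1}$ generators. For $z\in\cZ$ with ancestor $v\in\cV$
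put $\psi_z=[v:z]$. By~\eqref{eq:chain}, for every $i\in A$ we can
write
\begin{equation}\label{eq:rep1}
  X_i=\sum_{z\in\cZ}c_{i,z}\,\psi_z\,\partial_iz
  \qquad\text{with } c_{i,z}\in E_1 .
\end{equation}
If $z\in\cZ\setminus\cG'$, then no ancestor of $z$ with height in
$[h_2+2,h_1]$ is a switch. The middle sum in~\eqref{eq:path} then
vanishes, so every derivation that kills $E_1$ and $z$ also kills
$\psi_z$. We look for such a derivation that does not kill $X_i$.

Let $L=Q^22^{h_2}$. Since $2^h\le Qn$, we have $L\le n/Q$. Choose a
residue class $J=\{j_1<\cdots<j_s\}\subseteq[n]$ modulo $L$ such that
at most $Qn/L$ leaves carry a variable $x_j$ with $j\in J$. For
$\mu=(\mu_1,\ldots,\mu_s)\in F^s$ put $\mu_0=0$ and
\[
  \delta_\mu=\sum_{l=1}^s(\mu_l-\mu_{l-1})\,x_{j_l}
             \frac{\partial}{\partial x_{j_l}} .
\]
Then $\delta_\mu X_i=\mu_{l(i)}X_i$, where $l(i)=|J\cap[i-1]|$. The
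vectors $\mu$ for which $\delta_\mu$ kills $E_1$ form an $F$-subspace
of codimension at most $r_1$, so at most $r_1$ coordinates vanish on
the whole subspace. As $F$ is infinite, the subspace contains a vector
$\mu$ with at most $r_1$ zero coordinates. Fix it and let
$\delta=\delta_\mu$.

We obtain $A'$ from $A$ by removing two kinds of indices. First, we
remove $i$ if $\mu_{l(i)}=0$. Each value of $l(i)$ is taken at most
$L$ times, so this concerns at most $(r_1+1)L\le4n/Q$ indices. Second,
we remove $i$ if some node of $\cZ$ contains both $a_i$ and a variable
$x_j$ with $j\in J$. This concerns at most $(Qn/L)2^{h_2}=n/Q$
indices.

Let $i\in A'$. Only nodes $z$ containing $a_i$ contribute
to~\eqref{eq:rep1}. For these, $\delta$ kills $c_{i,z}$, $z$ and
$\partial_iz$, and it kills $\psi_z$ as well if $z\notin\cG'$.
Applying $\delta$ to~\eqref{eq:rep1} therefore gives
\[
  \mu_{l(i)}X_i=\sum_{z\in\cG'}c_{i,z}\,(\delta\psi_z)\,\partial_iz .
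\]
Let $E'$ be obtained from $E_1$ by adjoining $\mu_1,\ldots,\mu_s$ and
all $\delta\psi_z$. It has at most
$r_1+s+|\cZ|\le3Qn/2^{h_2}$ generators. Hence $(\cG',A',E')$ is a
cover, which proves~\ref{it:few}.

\bigskip
We turn to~\ref{it:many}. From here on, $\cZ$ is the set of nodes of
height $h_3$ below $\cG$, and $\psi_z=[G:z]$ for $z\in\cZ$ with
ancestor $G\in\cG$. For $i\in A$ let $\cZ_i$ be the set of nodes of
$\cZ$ containing $a_i$. As $i$ is light, $|\cZ_i|\le Q$.
By~\eqref{eq:chain},
\begin{equation}\label{eq:rep2}
  X_i=\sum_{z\in\cZ_i}c_{i,z}\,\psi_z\,\partial_iz
  \qquad\text{with } c_{i,z}\in E .
\end{equation}
For a derivation $\delta$ put
$\ell_i(\delta)=(\delta\psi_z/\psi_z)_{z\in\cZ_i}$. This vector
depends $F$-linearly on $\delta$. We shall split $\cT$ into two parts
and construct one cover for each part.

\medskip\noindent
\emph{Step 1: choosing derivations.}
For $j\in A$ consider the vector obtained by applying $\partial_j$ to
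the generators of $E$. Let $S_0\subseteq A$ index a basis of the
$F$-span of these vectors, so $|S_0|\le r$. For each $j\in A$ we can
subtract from $\partial_j$ an $F$-linear combination of the
$\partial_l$, $l\in S_0$, and get a derivation $\eta_j$ that kills
$E$.

Let $S\subseteq A$ contain each index independently with probability
$p=Q^{-2}2^{-h_3}$. For $i\in A$, let $B_i$ be the set of all $j\in A$
such that $\ell_i(\eta_j)$ is not in the $F$-span of the vectors
$\ell_i(\eta_l)$ with $l\in S$ and $l<j$. The vectors $\ell_i(\eta_j)$
with $j\in B_i\cap S$ are linearly independent, so $|B_i\cap S|\le Q$.
The events $j\in B_i$ and $j\in S$ are independent, so the expectation
of $|B_i|$ is at most $Q/p$.

Call $i\in A$ \emph{bad} if $|B_i|>Q^2/p=Q^42^{h_3}$, or if some node
of $\cZ_i$ contains a variable $a_j$ with $j\in S\cup S_0$. By
Markov's inequality, the expected number of indices of the first kind
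is at most $n/Q$. All indices in $A$ are light, so there are at most
$Q2^{h_3}(|S|+r)$ indices of the second kind. By~\eqref{eq:r}, this
number has expectation at most $2n/Q$. Fix $S$ so that at most $3n/Q$
indices are bad, and let $A_1$ consist of the other indices of $A$.

Next choose $F$-linear combinations $\xi_1,\ldots,\xi_Q$ of the
$\eta_j$, $j\in S$, such that for every $i\in A$ the vectors
$\ell_i(\xi_1),\ldots,\ell_i(\xi_Q)$ have the same span as the vectors
$\ell_i(\eta_j)$, $j\in S$. That span has dimension at most $Q$, so
for each $i$ it suffices that a certain nonzero polynomial in the
coefficients, a minor, does not vanish. As $F$ is infinite, we can
arrange this for all $i$ at once. For every $i\in A_1$ we now have:
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:kill} Each $\xi_m$ kills $E$, $X_i$, and $\partial_iz$
  for all $z\in\cZ_i$.
\item\label{p:span} For $j\in A\setminus B_i$, the vector
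  $\ell_i(\eta_j)$ is in the $F$-span of
  $\ell_i(\xi_1),\ldots,\ell_i(\xi_Q)$.
\end{enumerate}
Let $E'$ be obtained from $E$ by adjoining all $\xi_m\psi_z$, and
$\gamma_y,\sigma_y,\tau_y$ for all non-root nodes $y$ of height at
least $h_3$. It has at most $r+(Q+6)Qn/2^{h_3}\le Q^3n/2^{h_3}$
generators. Both covers will use this field.

\medskip\noindent
\emph{Step 2: splitting $\cT$.}
For $t\in\cT$ choose a child $u_t$ of $t$ and a child $f_t$ of $u_t$
with
\[
  \kappa_t=\sigma_{f_t}+\tau_{u_t}\neq0 .
\]
Let $v_t$ be the other child of $t$, and $g_t$ the other child of
$u_t$. Each of $f_t,g_t,v_t$ has at least a quarter of the weight of
$t$. Let $\cZ^*$ be the set of nodes $z\in\cZ$ that are below some
$f_t$, and denote this $t$ by $t(z)$.

For $i\in A_1$, an \emph{$i$-relation} is a vector
$b\in(E')^{\cZ^*}$, supported on $\cZ_i\cap\cZ^*$, such that
\[
  \sum_z b_z\,\frac{\xi_m\psi_z}{\psi_z}=0
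  \qquad\text{for all } m\in[Q].
\]
Define $\pi\colon(E')^{\cZ^*}\to(E')^{\cT}$ by
$\pi(b)_t=\sum_{z:\,t(z)=t}b_z$. Let $R$ be the $E'$-span of the
vectors $\pi(b)$, over all $i\in A_1$ and all $i$-relations $b$.
Choose $\cU\subseteq\cT$ such that restriction to the coordinates in
$\cU$ is a bijection from $R$ to $(E')^{\cU}$.

\medskip\noindent
\emph{Step 3: saving weight below $\cT\setminus\cU$.}
On $R$, every coordinate is a linear combination of the coordinates in
$\cU$. Hence some $\lambda\in(E')^{\cT}$ is orthogonal to $R$ and has
$\lambda_t=1$ for all $t\notin\cU$.

Let $i\in A_1$. The vector $(\lambda_{t(z)})_{z\in\cZ_i\cap\cZ^*}$ is
orthogonal to all $i$-relations. It is therefore an $E'$-linear
combination of the $Q$ vectors
$(\xi_m\psi_z/\psi_z)_{z\in\cZ_i\cap\cZ^*}$ that define them. In other
words, some $E'$-linear combination $\delta_i$ of
$\xi_1,\ldots,\xi_Q$ satisfies
\[
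  \delta_i\psi_z=\lambda_{t(z)}\psi_z
  \qquad\text{for all } z\in\cZ_i\cap\cZ^* .
\]
Apply $\delta_i$ to~\eqref{eq:rep2}, using~\ref{p:kill}, and subtract
the result from~\eqref{eq:rep2}. We get
\[
  X_i=\sum_{z\in\cZ_i}c_{i,z}\,(\psi_z-\delta_i\psi_z)\,\partial_iz .
\]
The coefficients lie in $E'$, and they vanish when $z$ is below some
$f_t$ with $t\notin\cU$. So the other nodes of $\cZ$, together with
$A_1$ and $E'$, form a cover of weight
\begin{equation}\label{eq:first}
  w(\cG)-\tfrac14\,w(\cT\setminus\cU).
\end{equation}

\medskip\noindent
\emph{Step 4: saving weight below $\cU$.}
Choose $b^1,\ldots,b^{|\cU|}$, where $b^l$ is an $i_l$-relation, whose
images under $\pi$ form a basis of $R$. Let $P$ be their $E'$-span.
Let $A_2$ be obtained from $A_1$ by removing all the sets $B_{i_l}$.
This removes at most $|\cT|\,Q^42^{h_3}\le Q^5n2^{h_3-h_2}=n/Q$
indices. By~\ref{p:span},
\begin{equation}\label{eq:relation}
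  \sum_{z\in\cZ^*}b_z\,\frac{\eta_j\psi_z}{\psi_z}=0
  \qquad\text{for all } b\in P \text{ and } j\in A_2 .
\end{equation}
We shall read~\eqref{eq:relation} as a system of linear equations for
derivatives of nodes.

Let $\cC$ consist of all nodes $g_t$ and $v_t$, $t\in\cT$, and of the
nodes of $\cZ$ that are below none of these. Then $\cZ^*\subseteq\cC$,
and every leaf below $\cG$ is below exactly one node of $\cC$. For
$z\in\cZ^*$, take~\eqref{eq:path} for the path from $z$ up to $\cG$
and expand each $\nabla z_l$ over $\cC$ by~\eqref{eq:chain}. This
defines a $\cZ^*\times\cC$ matrix $M$ over $E'$ with
\begin{equation}\label{eq:M}
  \frac{\nabla\psi_z}{\psi_z}=\sum_{y\in\cC}M_{z,y}\nabla y .
\end{equation}

We claim that for every $t\in\cT$ there is a vector
$e^t\in(E')^{\cC}$, supported on $\{g_t,v_t\}$, such that
\begin{equation}\label{eq:dual}
  bMe^t=\pi(b)_t \qquad\text{for all } b\in(E')^{\cZ^*}.
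\end{equation}
Let $e=e^t$ have the entries
\[
  e_{g_t}=\frac1{\kappa_t\gamma_{g_t}},\qquad
  e_{v_t}=-\frac{\gamma_{u_t}}{\kappa_t\gamma_{v_t}} .
\]
For a node $v$ in or above $\cC$ put $e(v)=\sum[v:y]\,e_y$, the sum
being over the nodes $y\in\cC$ below $v$. By the definition of $M$,
the entry $(Me)_z$ is the right-hand side of~\eqref{eq:path} with
$e(z_l)$ in place of $\nabla z_l$. We have $e(u_t)=1/\kappa_t$ and
$e(t)=0$, so $e(v)=0$ for every node $v$ other than $g_t$, $u_t$ and
$v_t$. If $t(z)\neq t$, the path from $z$ meets none of these three
nodes, and $(Me)_z=0$. If $t(z)=t$, it meets only $u_t$, whose
coefficient in~\eqref{eq:path} is $\kappa_t$, and $(Me)_z=1$. This
proves~\eqref{eq:dual}.

At most $Qr$ nodes of $\cC$ contain a variable $a_l$ with $l\in S_0$.
Let $P'$ consist of those $b\in P$ for which $bM$ vanishes at all
these nodes. For every other $y\in\cC$ we have $\eta_jy=\partial_jy$.
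So~\eqref{eq:relation} and~\eqref{eq:M} give
\begin{equation}\label{eq:system}
  \sum_{y\in\cC}(bM)_y\,\partial_jy=0
  \qquad\text{for all } b\in P' \text{ and } j\in A_2 .
\end{equation}
The map $b\mapsto\pi(b)|_{\cU}$ is injective on $P$, and
$\dim P'\ge|\cU|-Qr$. Hence there is $\cU'\subseteq\cU$ with
$|\cU\setminus\cU'|\le Qr$ such that $b\mapsto\pi(b)|_{\cU'}$ is a
bijection from $P'$ to $(E')^{\cU'}$. Nodes of $\cT$ have weight at
most $2^{h_1}$, so $w(\cU')\ge w(\cU)-n/Q$ by~\eqref{eq:r}.

Let $N$ be the matrix with rows $bM$, where $b$ runs through a basis
of $P'$. By~\eqref{eq:dual}, the columns $Ne^t$, $t\in\cU'$, form a
nonsingular square matrix. Each $Ne^t$ is a linear combination of the
columns $g_t$ and $v_t$ of $N$. As the determinant is multilinear, we
can pick $y_t\in\{g_t,v_t\}$ for each $t\in\cU'$ so that the columns
$y_t$ of $N$ form a nonsingular matrix. For $j\in A_2$ we can
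therefore solve~\eqref{eq:system} and express each $\partial_jy_t$ as
an $E'$-linear combination of the $\partial_jy$ with
$y\in\cC\setminus\{y_t:t\in\cU'\}$.

By~\eqref{eq:chain}, $X_j$ is an $E'$-linear combination of the
$\partial_jy$, $y\in\cC$. Eliminate the $\partial_jy_t$ from it, and
expand the remaining terms down to height $h_3$. This shows that the
nodes of $\cZ$ that are below no $y_t$, together with $A_2$ and $E'$,
form a cover. Its weight is at most
\begin{equation}\label{eq:second}
  w(\cG)-\tfrac14\bigl(w(\cU)-n/Q\bigr).
\end{equation}

Both covers have lost at most $4n/Q$ indices. The average
of~\eqref{eq:first} and~\eqref{eq:second} is the bound
in~\ref{it:many}, so the lighter of the two covers is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lfloor\sqrt{(\log n)/105}\rfloor$ and $Q=2^q$, where $n$ is so
large that $q\ge16$. Suppose that $H_n$ has a circuit of depth $D$
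with $2^D\le Qn/2$, and take the tree of Lemma~\ref{lem:normal}. Its
root contains every $a_i$, so $D\ge\log n\ge105q^2$. At least $n/2$
indices are light. Since $\partial_iH_n=X_i$, the root, the light
indices and the field $K$ form a cover of height $D$.

Consider any cover with $h\ge15q$ and $|A|\ge n/4$.
By~\eqref{eq:trivial} we have $n/Q\le0.1\,w(\cG)$. If
$w(\cT)\le0.9\,w(\cG)$, apply Theorem~\ref{thm:step}\ref{it:few}, and
otherwise apply Theorem~\ref{thm:step}\ref{it:many}. In both cases the
new cover has weight at most $0.9\,w(\cG)$.

We can do this $7q$ times. Indeed, the height drops by at most
$105q^2\le D$ in total, and at most $35qn/Q\le n/4$ indices are lost.
The last cover has at least $n/4$ indices, while its weight is at most
\[
  0.9^{7q}\,Qn/2=(2\cdot0.9^7)^q\,n/2<0.957^{16}\,n/2<n/4 .
\]
This contradicts~\eqref{eq:trivial}. So every circuit for $H_n$ has
depth more than $\log n+q-1$. As $105<11^2$, the theorem follows.
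\end{proof}

\subsection{More about the optimal depth}

For completeness we include the classical upper bound. For an interval
$I$ of indices with first element $p$, let
$H_I=\sum_{i\in I}a_ix_p\cdots x_{i-1}$. If $I$ is split into
consecutive intervals $I_1,\ldots,I_k$, then
\begin{equation}\label{eq:split}
  H_I=\sum_{s=1}^kP_sH_{I_s},
\end{equation}
where each $P_s$ is a product of fewer than $|I|$ of the variables
$x_j$.

\begin{proposition}[see~\cite{Br70,Ma73,MP73}]\label{prop:upper}
  The polynomial $H_n$ has a circuit with gates $+$ and $\times$ of
  depth at most $\log n+\sqrt{2\log n}+3$.
\end{proposition}

\begin{proof}
Let $N_m=2^{\binom m2}$. We show by induction that depth
$\binom{m+1}2$ suffices for $n\le N_m$. This is clear for $m=1$. If
$N_m<n\le N_{m+1}$, use~\eqref{eq:split} with $\lceil n/N_m\rceil$
intervals of length at most $N_m$. All $P_s$ and $H_{I_s}$ have depth
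at most $\binom{m+1}2$, so the total depth is at most
\[
  \binom{m+1}2+1+\lceil\log n\rceil-\binom m2
  =\lceil\log n\rceil+m+1\le\binom{m+2}2 .
\]
This completes the induction. Since $(m-1)^2<2\log n$, the middle
expression gives the stated bound.
\end{proof}

From Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} we see
that
\begin{itemize}
\item over every field, the least depth of an arithmetic circuit for
  $H_n$ is $\log n+\Theta(\sqrt{\log n})$,
\item the same holds if every rational function of two arguments is
  allowed as a gate, and
\item over the reals, the same holds if every smooth function of two
  arguments is allowed as a gate.
\end{itemize}
Some regularity is needed in the last statement. With a bijection
$\mathbb R^2\to\mathbb R$ one can collect all inputs in two numbers,
so arbitrary gates achieve depth $\lceil\log 2n\rceil$.

We have not optimized the constant $\frac1{11}$, and our argument does
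not reach the constant $\sqrt2$ of the upper bound.

\begin{problem}
  Is the least depth of $H_n$ equal to
  $\log n+(1+o(1))\sqrt{2\log n}$?
\end{problem}

The proof of Theorem~\ref{thm:step}\ref{it:few} uses that the $x_j$
are independent variables. It therefore does not apply to polynomials
in one variable.

\begin{problem}
  Does every arithmetic circuit for $\sum_{i=1}^na_ix^{i-1}$ have
  depth at least $\log n+\Omega(\sqrt{\log n})$?
\end{problem}

\section{Approximate evaluation}
\label{sec:approx}

Bini, Capovani, Romani and Lotti~\cite{BCRL79} discovered that
algebraic computations may become cheaper if an arbitrarily small
error is tolerated. An arithmetic circuit over $K(\eps)$
\emph{approximates} $H_n$ if it computes $H_n+\eps R$ for some
polynomial $R$ over $K[\eps]$. Over the reals, the output then tends
to $H_n$ as $\eps\to0$, uniformly on bounded sets.

In~\eqref{eq:split}, each multiplication has only one factor that
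involves the $a_i$. The standard device of reading off the first-order
term of a product lets both factors do so.

\begin{proposition}\label{prop:approx}
  Over every field, $H_n$ is approximated by an arithmetic circuit of
  depth $\log n+3\log\log n+O(1)$.
\end{proposition}

\begin{proof}
Let $n\ge4$, $b=\lceil\log\log n\rceil+1$ and $k=2^b$. Put
$N_l=(2k-2)^l$ and $d_l=(l+2)(b+1)$. We prove the following by
induction on $l\ge0$, using only gates $+,-,\times$. If $|I|=N_l$ and
$C$ is a polynomial in the $x_j$ of depth at most $d_{l-1}$, then some
polynomial congruent to $C+\eps H_I$ modulo $\eps^2$ has depth at most
$d_l$.

For $l=0$ we compute $C+\eps a_i$ directly. For $l\ge1$ split $I$ into
$2k-2$ intervals of length $N_{l-1}$, as in~\eqref{eq:split}, and
group them into $k-1$ pairs $\{s,s'\}$. For each pair,
\[
  (P_{s'}+\eps H_{I_s})(P_s+\eps H_{I_{s'}})
  \equiv P_sP_{s'}+\eps\,(P_sH_{I_s}+P_{s'}H_{I_{s'}})
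  \pmod{\eps^2}.
\]
Each $P_s$ has depth at most $\lceil\log N_l\rceil\le d_{l-2}$. By
induction, the product on the left is available modulo $\eps^2$ in
depth $d_{l-1}+1$. The sum of the $P_sP_{s'}$ has depth at most
$d_{l-2}+1+b=d_{l-1}$, so $C-\sum P_sP_{s'}$ also has depth at most
$d_{l-1}+1$. Adding these $k$ terms gives $C+\eps H_I$ modulo $\eps^2$
in depth $d_{l-1}+1+b=d_l$.

Now take $l=\lceil(\log n+1)/(b+1)\rceil$. Then $l\le\log n\le k/2$,
so $N_l\ge2n(1-l/k)\ge n$. Take $C=0$, set the surplus variables to
zero, and multiply the output by $1/\eps$. The depth is at most
$d_l+1\le\log n+3b+5$.
\end{proof}

Thus $H_n$ is a limit of functions of depth $\log n+O(\log\log n)$.
Theorem~\ref{thm:main} therefore cannot be proved by means of a
property of shallow circuits that is preserved under limits.

\section{Binary adders}
\label{sec:adders}

With $\vee$ and $\wedge$ in place of $+$ and $\times$, the expression
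$H_n$ is the last carry of a binary adder. In this setting Brent's
bound is not optimal. Grinchuk~\cite{Gr09} achieved depth
$\log n+\log\log n+O(1)$, which matches the lower bound of
Commentz-Walter~\cite{CW79} for monotone circuits. See~\cite{BHS20}
for an account of this line of work.

Theorem~\ref{thm:main} shows that such adders have to rely on Boolean
laws, such as idempotence and absorption. No rearrangement of the
carry expression that is valid as an identity of rational functions,
over any field, has depth $\log n+o(\sqrt{\log n})$.

\end{document}
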